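\documentclass[twocolumn,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Size-independent nucleation barrier in a driven repulsive lattice gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of sublattice order is studied rigorously in the half-filled
square lattice gas with nearest neighbor repulsion and a driving field $E$.
The dynamics contains a triangular Ising ferromagnet on which the drive acts
as a magnetic field. As a consequence the activation barrier between the two
chessboard states, at least $L$ on an $L\times L$ lattice in equilibrium, is
bounded independently of $L$ for every $E>0$. We determine it exactly for
$E\ge1$ and bound it by $3/E+2$ for $E<1$. In the thermodynamic limit no
stationary state obeys the equilibrium Peierls estimate at low temperatures,
however weak the field. For $E\ge3$ large ordered regions are exponentially
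rare at all temperatures.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Driven lattice gases \cite{KLS} are among the simplest interacting systems
kept out of equilibrium by a current (see Ref.~\cite{SZ} for a review). The
particles hop between neighboring sites, and a field $E$ favors one direction.
With periodic boundaries the stationary distribution is unknown in general, so
most information comes from simulations and approximate theories.

Here we consider the half-filled square lattice with nearest neighbor
repulsion, whose strength is the unit of energy. Without the drive the system
orders at low temperatures into one of two chessboard states, $A$ and $B$.
Early studies suggested that this order survives up to $E=2$
\cite{LSZ,Dickman}, but larger simulations at $E=0.4$ showed a polydomain
state \cite{poly}. Szab\'o and Szolnoki \cite{SS} then carried the cluster
approximation to six sites. From its agreement with Monte Carlo data for
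$E\ge1.5$ they concluded that strong fields remove the transition. For $E\le1$
the domains outgrow the clusters and the method fails at low temperatures.

For weak fields there is a phenomenological theory \cite{poly,self,crit}. An
island of the opposite phase is polarized by the current along its boundary,
and it grows if its radius exceeds a value proportional to $1/E$. In agreement
with this picture, the relaxation time of the order parameter measured at
$E=0.4$ saturates with the system size \cite{self}. Simulations have not
settled the matter, however. Recently Dumer, Godoy and Mendes \cite{DGM}
reported signatures of a first order transition and, at very low temperature,
a dependence on the initial state for $1\lesssim E\lesssim3$ (in our units). We
know of no rigorous result on the ordering for $E>0$.

In this work we treat all fields without a closure approximation. In
equilibrium the order is protected by an energy cost proportional to the length
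of the domain walls. We prove that any nonzero drive removes this protection:
a domain of any size can be produced at a bounded activation energy. For
$E\ge3$ we also prove that the order remains imperfect as $T\to0$, as concluded
in Ref.~\cite{SS}. We do not prove that the order parameter vanishes in the
thermodynamic limit at fixed temperature.

Our droplets grow layer by layer, as in the work of Neves and Schonmann on
Glauber dynamics \cite{NS} (see Ref.~\cite{hex} for the honeycomb lattice). The
new ingredients are an exact embedding of such a dynamics into the driven gas
and the control of the jumps that leave it.

\section{THE METHOD}

The particles occupy half of the sites $(x,y)$ of an $L\times L$ torus, with
$L\ge6$ even. The coordinate $y$ increases along the field, which we call
downward. The energy $H$ is the number of occupied nearest neighbor pairs. A
particle jumps to an empty neighboring site at the Kawasaki rate
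$\varphi(\Delta H-E\Delta y)$, where $\varphi(u)=1/(1+e^{u/T})$. Writing
$u_+=\max(u,0)$, we use only that $\varphi$ is decreasing and
\begin{equation}
\frac{\varphi(u)}{\varphi(-u)}=e^{-u/T},\quad
\tfrac12e^{-u_+/T}\le\varphi(u)\le e^{-u_+/T}.
\label{rate}
\end{equation}
The results therefore hold for the Metropolis rate too. The same rates define
the dynamics on the infinite lattice.

In state $A$ the even sites ($x+y$ even) are occupied, and in $B$ the odd
ones. A bond is {\em frustrated} if its ends are both occupied or both empty.
Frustrated bonds form the walls between $A$ and $B$ domains, and $H$ is half
their number. A jump crosses an unfrustrated bond and reverses the status of
the six adjacent bonds. If $f$ of these were frustrated, then
\begin{equation}
\Delta H=3-f.
\label{dH}
\end{equation}

Two quantities will measure the stability of the order. The first is the
density $\delta$ of frustrated bonds in a translation invariant state. In the
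notation of Ref.~\cite{SS}, $\delta=1-p_\parallel(1,0)-p_\perp(1,0)$. The
second is the mean total time $\tau_L$ that the system, started from $A$,
spends in $A$ before it first reaches $B$. If $q$ is the total jump rate in
$A$, and $p$ is the probability of reaching $B$ before returning to $A$, then
$1/\tau_L=qp$. This is the rate of transitions from $A$ to $B$.

Now we pair every even site with the site below it. These pairs, called
{\em bricks}, tile the lattice, and we label each by its upper site. The brick
$b$ touches the six bricks $b\pm(0,2)$, $b\pm(1,1)$ and $b\pm(1,-1)$, each
through one bond. Thus the bricks form a triangular lattice.

For a set $S$ of bricks, let $\eta_S$ be obtained from $A$ by moving the
particle down in each brick of $S$. The empty set gives $A$ and the full set
gives $B$. The frustrated bonds of $\eta_S$ are exactly those joining $S$ to its
complement, and we denote their number by $|\partial S|$. A jump inside a brick
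adds it to $S$ ($\Delta y=1$) or removes it ($\Delta y=-1$). The rate of such a
{\em brick jump} is therefore $\varphi(\Delta W)$, where
\begin{equation}
W(S)=\tfrac12|\partial S|-E|S|.
\label{W}
\end{equation}
This is the Glauber dynamics of a triangular Ising ferromagnet in a field that
favors $B$. With the other vertical pairing the field favors $A$, as symmetry
requires.

The remaining jumps lead out of the family $\{\eta_S\}$ and must be controlled.
We call $S$ {\em regular} if no three consecutive bricks on a line of the
triangular lattice alternate between $S$ and its complement.

\medskip\noindent{\bf Lemma 1.}
{\em If $S$ is regular, then in $\eta_S$ every brick jump has $\Delta H\ge0$
and every other jump has $\Delta H\ge1$.}

\smallskip\noindent{\em Proof.}
For a brick jump, $f$ counts the neighboring bricks in the opposite state. Each
of the three lines through the brick contributes at most one, so $f\le3$.

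Any other jump connects two neighboring bricks in the same state. By symmetry
they are $(0,0)$ and either $(1,1)$ or $(0,2)$. In the first case $f$ counts the
opposite bricks among $(-1,1)$, $(1,-1)$, $(0,2)$ and $(2,0)$. The first two
flank $(0,0)$ on a line and the last two flank $(1,1)$, so $f\le2$.

In the second case $f$ is twice the number of opposite bricks among
$(\pm1,1)$. Suppose that both are opposite. Regularity on the lines through
$(1,1)$ forces $(-1,-1)$ and $(-1,3)$ to agree with $(0,0)$. Then $(-1,-1)$,
$(-1,1)$, $(-1,3)$ alternate, a contradiction. Hence $f\le2$ again.
\hfill$\square$

\medskip
The next estimate is a form of the standard Dirichlet principle \cite{BdH}. It
needs detailed balance only inside a chosen set.

\medskip\noindent{\bf Lemma 2.}
{\em Let the jumps within a proper subset $\Omega$ of the configurations obey
detailed balance with weights $\pi$, where $\pi(\eta_0)=1$. Let $e(\eta)$ be
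the rate of leaving $\Omega$ from $\eta$. Start from $\eta_0$, and let $G$ be
the mean time spent there before leaving $\Omega$ and before time
$t\le\infty$. Then}
\begin{equation}
1/G\le\sum_{\eta\in\Omega}\pi(\eta)\,[e(\eta)+1/t].
\label{flux}
\end{equation}

\noindent{\em Proof.}
Let $g(\eta)$ be the corresponding mean time spent in $\eta$. By detailed
balance it equals $\pi(\eta)$ times the mean time spent in $\eta_0$ when
starting from $\eta$. Hence $g(\eta)\le\pi(\eta)G$. The probability of leaving
$\Omega$ by time $t$ is $\sum g(\eta)e(\eta)$, and that of not leaving is at
most $\sum g(\eta)/t$. The two probabilities add up to one.
\hfill$\square$

\medskip
Let $R$ be the number of bonds on which jumps are allowed, so that $R=2L^2$ on
the torus. The total jump rate never exceeds $R$. Consider a brick outside $S$
with $f$ neighbors in $S$. The probability that the next jump adds this brick,
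and occurs within unit time, is at least
\begin{equation}
\varphi(3-f-E)\int_0^1e^{-Rt}dt\ge\frac{e^{-(3-f-E)_+/T}}{4R}.
\label{direct}
\end{equation}
We call this a {\em direct step} of {\em cost} $(3-f-E)_+$.

For $E<1$ direct steps are not enough, because each new layer of a droplet
would cost $1-E$. The remedy is that a large droplet can wait for the
activated jump. A {\em run} is a maximal sequence of consecutive bricks in the
same state along a lattice line, possibly closed around the torus. For $k\ge2$
we call a nonempty set $S$ {\em $k$-thick} if its runs have length at least
$k$, the runs of its complement have length at least 2, and no brick outside
$S$ has more than two neighbors in $S$. We put
\begin{equation}
t_*=e^{(1-E)_+/T}.
\end{equation}

\noindent{\bf Lemma 3.}
{\em Let $0<E<1$, let $S$ be $k$-thick, and let $b\notin S$ have two neighbors
in $S$. With probability at least
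\begin{equation}
\frac{e^{-(1-kE)_+/T}}{4R^{k-1}}
\label{wait}
\end{equation}
the system goes from $\eta_S$ to $\eta_{S\cup\{b\}}$ within time $t_*$, making
only brick jumps in $S\cup\{b\}$ and not visiting $A$.}

\smallskip\noindent{\em Proof.}
Let $\Omega$ consist of the $\eta_{S'}$ with $S'\subseteq S$,
$|S\setminus S'|\le k-2$ and $|\partial S'|=|\partial S|$. Then
$|\Omega|\le R^{k-2}$. By Eq.~(\ref{W}), detailed balance holds in $\Omega$ with
$\pi=e^{-E|S\setminus S'|/T}\le1$.

Every run of $S$ keeps at least two bricks in $S'$. Since $|\partial S'|$ counts
the ends of runs, no run can be split or opened. Runs are only shortened at
their ends, so $S'$ is regular.

By Lemma 1 a jump from $\eta_{S'}$ either has $\Delta H\ge1$, and rate at most
$e^{-(1-E)/T}$, or is a brick jump with $\Delta H=0$. A brick added with
$\Delta H=0$ has three neighbors in $S'$. It therefore belongs to $S$, and the
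jump stays in $\Omega$. A removal with $\Delta H=0$ leaves $\Omega$ only if
$|S\setminus S'|=k-2$, and then $\pi$ times its rate is at most
$e^{-(k-1)E/T}$.

With $d=\min\{1-E,(k-1)E\}$ and $t=t_*$, Lemma 2 gives
$G\ge e^{d/T}/(2R^{k-1})$. The probability of leaving $\Omega$ by adding $b$ to
$S$ before $t_*$ is $G\varphi(1-E)$, and $1-E-d=(1-kE)_+$.
\hfill$\square$

\medskip
We call this a {\em waiting step} of cost $(1-kE)_+$. It is free once
$k\ge1/E$.

\section{RESULTS}

We begin with the strongest fields, where the balance equations suffice. Then
we estimate $\tau_L$ for all fields and pass to the thermodynamic limit.

\medskip\noindent{\bf Result 1.}
{\em Let $E\ge3$ and $T>0$. In any stationary state, a region containing $n$
bricks and not wrapping around the torus shows the pattern $A$ with
probability at most $(6/7)^{n/3}$. If the state is invariant under the
translations preserving the sublattices, their densities differ by at most
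$3/4$.}

\smallskip\noindent{\em Proof.}
Every downward jump has rate at least $a=\varphi(3-E)\ge1/2$. The triangular
lattice is three-colorable, so we can choose $l\ge n/3$ of the bricks with no
two of them adjacent. Let $P_k$ be the probability that exactly $k$ of these
differ from $A$. A jump changes $k$ by at most one. A brick agreeing with $A$
is spoiled at rate at least $a$, and a spoiled brick can be restored through at
most three bonds. Stationarity gives
\[
a(l-k)P_k\le3(k+1)P_{k+1}.
\]
Thus $P_k\ge\binom{l}{k}(a/3)^kP_0$, and $P_0\le(1+a/3)^{-l}\le(6/7)^l$.

Next, let the density on the even sites exceed that on the odd sites by
$m\ge0$. On each bond, let $P$ be the probability that only the odd end is
occupied. Then $P\le(1-m)/2$, and the reversed pair has probability $P+m$. The
net outflow from an even site through its downward bond is at least
$a(P+m)-\varphi(E-3)P\ge am$. The inflow through each of its other three bonds
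is at most $(1-m)/2$. Hence $am\le3(1-m)/2$, and $m\le3/4$.
\hfill$\square$

\medskip
By symmetry the first bound holds for $B$ as well. It follows that $\delta$ is
bounded away from zero, uniformly in $T$ and in the size of a large system.
For $E<3$ this argument loses its uniformity, since $A$ and $B$ become
absorbing at $T=0$. To describe this range we define
\begin{equation}
\Gamma(E)=\begin{cases}
(3-E)_++(2-E)_+,& E\ge1,\\
3/E+2,& 0<E<1.
\end{cases}
\end{equation}

\noindent{\bf Result 2.}
{\em (a) For $E=0$, with an absolute constant $C$,
\begin{equation}
\ln\tau_L\ge L/T-CL\ln L.
\label{eq}
\end{equation}
(b) For $E\ge1$ and every even $L\ge6$,
\begin{equation}
\lim_{T\to0}T\ln\tau_L=\Gamma(E).
\end{equation}
(c) For $0<E<1$ put $K=\lceil1/E\rceil$ and $\theta=\min(E,1-E)$. For every
even $L\ge4K+6$ and every $T>0$,
\begin{equation}
\ln\tau_L\le\Gamma(E)/T+C_EL\ln L+L^4e^{-\theta/T},
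\label{main}
\end{equation}
where $C_E$ depends only on $E$.}

\smallskip\noindent{\em Proof of (a).}
The number of sites differing from $A$ changes in steps of two, so on the way
to $B$ it equals $L^2/2$ at some time. Such a configuration has at least $2L$
frustrated bonds. Indeed, call a row or column mixed if it meets both phases;
it then contains at least two frustrated bonds. The claim is clear if all rows
or all columns are mixed. Otherwise the unmixed rows and columns all belong to
one phase. The other phase then lies in the intersection of the $r$ mixed rows
and $c$ mixed columns. Hence $rc\ge L^2/2$ and $2(r+c)\ge2L$.

Apply Lemma 2 with $t=\infty$ and $\pi=e^{-H/T}$ to the configurations
differing from $A$ on fewer than $L^2/2$ sites. At most $2R^\ell$
configurations have $\ell$ frustrated bonds, so
\[
1/\tau_L\le2R\sum_{\ell\ge2L}\bigl(Re^{-1/(2T)}\bigr)^\ell .
\]
This gives Eq.~(\ref{eq}) when $Re^{-1/(2T)}\le1/2$. At higher temperatures it
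follows from $\tau_L\ge1/R$.

\smallskip\noindent{\em Proof of (b).}
Two neighboring bricks can be added at costs $(3-E)_+$ and $(2-E)_+$. After
that, any brick with two neighbors in $S$ is added at no cost. Such a brick
exists until $S$ is full. Otherwise $S$ would contain, with each pair of
neighbors, both triangles built on that pair, and hence the whole lattice.
Equation~(\ref{direct}) gives $\tau_L\le(4R)^{L^2/2}e^{\Gamma/T}$.

For $E\ge2$ the matching bound is $\tau_L\ge1/q\ge e^{\Gamma/T}/R$. For
$1\le E<2$, let $\Omega$ consist of $A$ and the states with $|S|=1$, which have
$\pi=e^{-(3-E)/T}$. The exits from $A$ have rates at most
$e^{-3/T}\le e^{-(5-2E)/T}$. From a state with $|S|=1$, every jump other than
the return to $A$ has $f\le1$, except on the two vertical bonds alongside the
brick. There $f=2$, but the particle moves upward. All these rates are at most
$e^{-(2-E)/T}$. Lemma 2 now gives $\tau_L\ge e^{(5-2E)/T}/R^2$.

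\smallskip\noindent{\em Proof of (c).}
We grow a hexagon, stretch it around the torus, and widen the resulting strip.
In the brick coordinates $i=(y+x)/2$ and $j=(y-x)/2$, a hexagon is given by
upper and lower bounds on $i$, $j$ and $i-j$. By convexity, a hexagon whose
sides all have at least $k\ge2$ bricks is $k$-thick, provided that no brick
touches two of its periodic copies.

A new layer on a side of $s$ bricks has $s-1$ bricks, and it lengthens the two
adjacent sides by one. Its first brick has two neighbors in the hexagon. The
others, added consecutively, have three, so they are free direct steps. If the
shortest side has $k$ bricks, the layer therefore costs $(1-kE)_+$. Here we use
Lemma 3 with thickness $\min(k,K)$ if $k\ge2$, and a direct step if $k=1$.

{\em First stage.} A brick and its six neighbors form the regular hexagon of
side 2. Building it by direct steps costs
\[
(3-E)+(2-E)+4(1-E)=9-6E.
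\]
Six layers, added in cyclic order, turn the regular hexagon of side $s$ into
that of side $s+1$. Before these layers the shortest side has
$s,\,s-1,\,s,\,s,\,s,\,s$ bricks, respectively. We continue up to the hexagon
$|i|,|j|,|i-j|\le K$. Put
\[
\Sigma=\sum_{s\ge1}(1-sE)_+\le\frac1{2E}-\frac12+\frac E8,
\]
where the bound is the maximum of $u-Eu(u+1)/2$ over real $u$. The cost of the
stage is at most
\begin{equation}
9-6E+6\Sigma-5(1-E)\le3/E+1.
\label{cost}
\end{equation}

{\em Second stage.} Consider the hexagons
\[
-K\le i\le u,\quad -K\le j\le v,\quad |i-j|\le K.
\]
Starting from $u=v=K$, increase $u$ and $v$ alternately by one. All sides keep
at least $K$ bricks. The next periodic copy below lies in $i,j\ge h$, where
$h=L/2-K\ge K+3$. As long as $v\le h-3$ no brick touches two copies, so each
layer is free. In this way we reach $u=v=h-2$.

Now only the brick $i=j=h-1$ is missing from the column $x=0$. A direct step
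adds it at cost $1-E$. The columns $x=\pm1,\dots,\pm K$ can then be completed in
turn by free direct steps. Indeed, each new brick has two neighbors in the
preceding column and at least one in its own.

{\em Third stage.} We now have a closed vertical strip of $2K+1$ columns. It is
$K$-thick whenever at least two columns remain outside it. Suppose first that
at least three remain. A free waiting step starts the next column, and a free
direct step adds a second brick to it.

While the new run has between 2 and $L/2-2$ bricks, the set is regular. The
only downward jumps with $\Delta H=0$ are then the two extensions of this run,
whose total rate is at least one. By Lemma 1 every other jump has rate at most
$e^{-\theta/T}$. So the next jump extends the run with probability at least
$\exp(-Re^{-\theta/T})$. The last brick of the column is a free direct step.
The last two columns of the torus are filled by one free waiting step followed
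by free direct steps, and the system arrives at $B$.

By Eq.~(\ref{cost}) the total cost is at most $3/E+1+(1-E)\le\Gamma(E)$. There
are $O(KL)$ direct and waiting steps, each with a prefactor of at least
$1/(4R^K)$. There are at most $L^2/2$ extensions, which together succeed with
probability at least $\exp(-L^4e^{-\theta/T})$. The first jump has rate
$\varphi(3-E)$, and the path never returns to $A$. Multiplying these bounds by
the strong Markov property gives a lower bound on $qp=1/\tau_L$, which is
Eq.~(\ref{main}).
\hfill$\square$

\medskip
Equations (\ref{eq}) and (\ref{main}) can be compared on large lattices. Let
$L\to\infty$ with $T\ln L\to0$. Then $T\ln\tau_L$ is at least $L-o(L)$ in
equilibrium, but it is $o(L)$ for every fixed $0<E<1$. The droplet grows at no
further cost once its side reaches $1/E$. This gives a microscopic basis for
the critical radius of Refs.~\cite{self,crit}.

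For $E\ge1$ the barrier is $5-2E$ up to $E=2$ and $3-E$ up to $E=3$, where it
vanishes. Two displaced particles suffice as a nucleus above $E=1$, and one
suffices above $E=2$. The range $1\le E<3$, in which nucleation is activated
but growth is not, matches the hysteresis window of Ref.~\cite{DGM}.

The first stage of the construction is local. We use this to obtain a statement
about the stationary states of the infinite system. Let $X$ be a regular
hexagon of side $n\ge2$, and let $\Lambda$ be the set of sites within lattice
distance 3 of $X$. Let $P_n$ be the probability that the configuration in
$\Lambda$ is $\eta_X$, that is, a $B$ domain surrounded by $A$.

\medskip\noindent{\bf Result 3.}
{\em For every $E>0$ and $n\ge2$ there is a constant $c>0$, independent of $T$,
with the following property. Every translation invariant stationary state on
the infinite lattice, or on a large enough torus, satisfies}
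\begin{equation}
\delta\ge\frac{c}{t_*}\qquad\mbox{or}\qquad
P_n\ge\frac{c}{t_*}\,e^{-\Gamma(E)/T}.
\label{alt}
\end{equation}

\noindent{\em Proof.}
Constants may depend on $n$ and $E$. Call a bond near if one of its ends is
within distance 1 of $X$, and far otherwise. The rates on near bonds depend only
on $\Lambda$, and those on far bonds do not depend on the sites of $X$. We
generate the jumps by independent Poisson clocks on the bonds.

Consider the inner process, which starts from $A$ and uses only near bonds. For
it $R$ is a constant, and Eq.~(\ref{direct}) and Lemma 3 remain valid. Grow $X$
as in the first stage above, continued up to side $n$. For $E\ge1$ use the same
order of bricks with direct steps only. This takes a fixed number $J$ of steps,
each lasting at most $t_*$, and the total cost is at most $\Gamma(E)$. So with
probability at least $c_1e^{-\Gamma/T}$ the inner process reaches $\eta_X$ by
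time $Jt_*$, using only brick jumps in $X$, and then makes no jump for a unit
time. Call this event $I$, and put $t=(J+1)t_*$.

Take a square containing $\Lambda$ and its shifts by one site. In the stationary
state it contains a frustrated bond with probability at most $C_1\delta$. The
probability flux out of perfect order in the square equals the flux into it,
which is at most $C_2\delta$. If $\delta<c/t_*$ with $c$ small, the square
therefore stays perfectly ordered throughout $[0,t]$ with probability at least
$1/2$. By translation invariance, $\Lambda$ stays in the pattern $A$ with
probability at least $1/4$.

Let the outer process start from the stationary state and use only far bonds.
Let $O$ be the event that $\Lambda$ initially shows $A$ and that no jump of the
outer process touches $\Lambda$ up to time $t$. If the true process keeps
$\Lambda$ in $A$, then $O$ occurs. Hence $O$ has probability at least $1/4$.

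The events $I$ and $O$ are independent. When both occur, the true process
follows the inner one in $\Lambda$ and spends a unit time in $\eta_X$ before
time $t$. By stationarity the mean time spent there is $tP_n$. Thus
$tP_n\ge c_1e^{-\Gamma/T}/4$, which proves Eq.~(\ref{alt}).
\hfill$\square$

\medskip
The equilibrium N\'eel phase obeys the Peierls estimate \cite{Peierls}. All
walls are finite, and a given wall of length $\ell$ appears with probability at
most $e^{-\sigma\ell/T}$, with $\sigma=1/2$. At low temperatures such an
estimate implies
\[
\delta\le Ce^{-4\sigma/T},\qquad P_n\le e^{-(12n-6)\sigma/T}.
\]
Suppose that $4\sigma>(1-E)_+$. If we choose $n$ large and then $T$ small,
these bounds contradict both alternatives in Eq.~(\ref{alt}). Hence for every
$E>0$ there is a temperature below which no translation invariant stationary
state obeys the equilibrium estimate, or even its weakened form with
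$\sigma=1/4$. For $E\ge1$ the same is true for any fixed $\sigma>0$.

\section{CONCLUSIONS}

The dynamics of the repulsive driven lattice gas contains, exactly, a
triangular Ising ferromagnet in a magnetic field of strength $E$. Moving every
particle of a chessboard domain one step along the drive reverses its phase.
The field does work proportional to the area of the domain, while the energy
rises only with its perimeter. Around thick droplets every jump that leaves
this subspace is at least as slow as the start of a new layer. For this reason
the barrier between the two ordered states does not grow with the system size
at any $E>0$.

These results reach the weak fields that were inaccessible to the cluster
approximations of Ref.~\cite{SS}. They give the exact barrier for $E\ge1$, and
they exclude an ordered phase of the equilibrium Peierls type at low
temperatures for every nonzero field. For $E\ge3$ they bound the order uniformly
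in temperature and system size.

Two questions remain open. For $E<1$ we have only an upper bound on the barrier,
and a cheaper path may exist. Furthermore, our estimates control the activation
energy of large domains, but their prefactors decrease with the domain size.
They do not exclude long range order maintained by these entropic factors. A
proof that the order parameter vanishes would require control of the typical
growth of a droplet, including the jumps that leave the Ising subspace.

\end{document}
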